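# Queues with resetting: the optimal protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resetting a slow service can shorten a queue. Earlier studies of the M/G/1 queue with overhead tuned a resetting rate or timer to minimize the mean service time, and then gave sufficient conditions for the queue to benefit. Here we minimize the mean queue length itself, over all protocols, including those that watch the queue. For arbitrary service and overhead laws with finite variance, we characterize the minimum, construct a protocol that attains it, and find a necessary and sufficient condition for resetting to help. Resetting can shorten the queue even when it lengthens the mean service time. For eventually decreasing hazard rates and moderately variable overheads, the optimal timer grows with the queue length. In heavy traffic, the optimal protocol then beats every protocol that ignores the queue by a logarithmically diverging number of jobs, with an explicit prefactor. Finally, we prove that sharp resetting dominates Poissonian resetting for all service laws if and only if the overhead has coefficient of variation at least one.

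## 1. Introduction

The length of a queue depends both on the mean service time and on its fluctuations [1]. When the fluctuations come from the server, as in a randomized algorithm or an enzyme, a slow attempt can be abandoned and a new one begun. Such resetting can speed up a random task [2, 3]. For a single task, the mean completion time is minimized by sharp resetting, that is, by a fixed timer [2, 4].

Bonomo, Pal and Reuveni [5] brought this idea to the M/G/1 queue. Without overhead, they showed that the timer minimizing the mean service time gives a queue no longer than the corresponding Poissonian rate does. Roy, Biswas and Pal [6] added an overhead to each attempt. They derived sufficient conditions for optimal Poissonian resetting to shorten the queue, and found numerically that sharp resetting does better for log-normal service. Related work treats jobs with an inherent size [7], timeouts that minimize the load of a network [8], and attempt-dependent timers for higher moments of a single task [9].

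In [5–8], the protocol ignores the queue and is tuned to the mean service time. This leaves three questions. How short can resetting make the queue? Exactly when does it help? Does the advantage of sharp resetting survive an overhead? The goal of this paper is to answer them in the model of [6]. Our level-by-level treatment of the queue is in the spirit of service-rate control [10, 11], although here the decisions also depend on the age of the running attempt.

The paper is organized as follows. Sec. 2 recalls the model. Sec. 3 extends the Pollaczek–Khinchin formula to adaptive protocols. Sec. 4 gives the optimal protocol and its consequences, and Sec. 5 compares sharp and Poissonian resetting. Sec. 6 treats two examples and Sec. 7 concludes. The longer proofs are in the Appendices.

We write $\langle X\rangle$ and $CV_X$ for the mean and the coefficient of variation of $X$, and $\nabla c_n=c_{n+1}-c_n$ for the increments of a sequence.

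## 2. Preliminaries

Jobs arrive at a single server as a Poisson process of rate $\lambda$. The number present, including the job in service, is $N$. Each attempt consists of an uninterruptible overhead $S_{on}$ followed by a service time $S$. Both are drawn afresh and independently at each attempt, and both have finite second moments. We set $u=\langle S_{on}\rangle>0$ and $S_u=S_{on}+S$.

The *age* of an attempt is the time since its overhead ended. An attempt with timer $\tau$ succeeds if $S\le\tau$, and $\tau=\infty$ means no resetting.

Suppose that the total service times are independent copies of a variable $Y$, independent of the arrivals. The Pollaczek–Khinchin formula [1] then reads

$$\langle N\rangle=\lambda\langle Y\rangle+\frac{\lambda^2\langle Y^2\rangle}{2(1-\lambda\langle Y\rangle)},\tag{1}$$

with $\langle N\rangle=\infty$ if $\lambda\langle Y\rangle\ge1$. By Little's law, minimizing $\langle N\rangle$ also minimizes the mean waiting time.

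Let $F(\tau)=\Pr(S\le\tau)$ and $q=1-F$, and define

$$a(\tau)=u+\int_0^\tau q\,dt,\qquad b(\tau)=\langle[S_{on}+\min(S,\tau)]^2\rangle,\qquad \mu(\tau)=\langle S\mid S\le\tau\rangle ,$$

with $\mu=0$ where $F=0$. Put $z(\tau)=\tau-\mu(\tau)$, so that $zF=\int_0^\tau F\,dt$.

For independent timers distributed as $R$, write $p=\langle F(R)\rangle$, $\bar a=\langle a(R)\rangle$, $\bar b=\langle b(R)\rangle$ and $\bar\mu=\langle F(R)\mu(R)\rangle/p$. The renewal formulas of [6] for the total service time $S_R$ can be rearranged as

$$\langle S_R\rangle=\frac{\bar a}{p},\qquad \langle S_R\rangle^2-\tfrac12\langle S_R^2\rangle=\frac{\bar a(u+\bar\mu)-\bar b/2}{p}.\tag{2}$$

For a fixed timer, integration by parts gives

$$a(u+\mu)-\frac b2=\omega-za+\int_0^\tau a\,dt,\qquad \omega=\frac{u^2}{2}(1-CV_{on}^2).\tag{3}$$

The mean $\langle S_\tau\rangle=a/F$ is lower semicontinuous on $[0,\infty]$, so it attains its minimum $m$ at some $\tau^*$. We write $CV_*$ and $N_*$ for the variability of service and the mean queue length under this timer. We set $\rho=\lambda m$ and $\delta=1-\rho$, and assume $\delta>0$. Eqs. (2) and (3) give

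$$\tfrac12F(\tau^*)\,m^2(1-CV_*^2)=\omega+\int_0^{\tau^*}[a(t)-mF(t)]\,dt .\tag{4}$$

The integrand is non-negative. Hence $CV_{on}\le1$ implies $CV_*\le1$, as in the case without overhead [4].

## 3. Service with adaptive resetting

A *protocol* $\pi$ may reset at any age, using everything observed so far and independent randomization. We require only that it starts afresh when the system empties, and that its busy periods have finite mean. Let $S_\pi$ be the total service time of a job, and $A(t)$ the number of arrivals during the first $t$ time units of that service.

No protocol beats the mean $m$, by the argument of [2]. The age $\sigma$ at which an unfinished attempt would be reset is independent of that attempt's $S$. Given the past, the attempt therefore has mean length $\langle a(\sigma)\rangle\ge m\langle F(\sigma)\rangle$, which is $m$ times its success probability. Summing over attempts gives $\langle S_\pi\rangle\ge m$.

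Eq. (1) fails when resetting depends on the queue, but it has a replacement. Let $c_1,c_2,\dots$ be positive, of at most linear growth, with $c_1=1$. Then every protocol with finite $\langle N\rangle$ satisfies

$$\langle N\rangle=\Big\langle n-c_n+\lambda\int_0^{S_\pi}c_{n+A(t)}\,dt\Big\rangle_{\rm job},\tag{5}$$

where $n$ is the number of jobs present when a service starts, and the average is over jobs.

To see this, let $P_k$ be the stationary law of $N$. Poisson arrivals see time averages [12], and each level is crossed equally often in both directions. Thus a departure leaves $k$ jobs behind with probability $P_k$, and the next service starts with $n=\max(k,1)$. Since $c_1=1$, we have $\langle n-c_n\rangle_{\rm job}=\sum_{k\ge1}P_k(k-c_k)$. Jobs are served at rate $\lambda$, so the integral term in Eq. (5) contributes $\sum_{k\ge1}P_kc_k$. Adding the two proves the identity.

Eq. (5) suggests a problem for a single job, in which time costs $c_k$ per unit while $k$ jobs are present. Its minimal cost is

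$$V_n=\inf_\pi\Big\langle\int_0^{S_\pi}c_{n+A(t)}\,dt\Big\rangle .\tag{6}$$

Let $W_n(x)\le V_n$ be the minimal remaining cost when $n$ jobs are present and the attempt is unfinished at age $x$. Conditioning on the next arrival gives

$$V_n=\Big\langle\int_0^{S_{on}}c_{n+A(t)}\,dt+q(0)\,W_{n+A(S_{on})}(0)\Big\rangle,$$

$$q(x)W_n(x)=\min_{x\le\tau\le\infty}\Big\{\int_x^\tau e^{-\lambda(t-x)}q(t)\,[c_n+\lambda W_{n+1}(t)]\,dt+e^{-\lambda(\tau-x)}q(\tau)V_n\Big\}.\tag{7}$$

The minimum is attained because the expression is lower semicontinuous in $\tau$. In dynamic programming with non-negative costs, a stationary rule that attains the minimum in the optimality equation is optimal [13]. Choosing the smallest minimizer, we see that Eq. (6) is attained by resetting as soon as $W_n(x)=V_n$.

## 4. Service under the optimal protocol

The key step is to choose the costs so that the minimized expression in Eq. (5) does not depend on $n$. Let $\mathcal K$ be the class of sequences

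$$c_n=\frac{n-\rho}{\delta}+d_n,\qquad d_1=0,\quad d\text{ bounded, non-decreasing and concave}.\tag{8}$$

**Result 1.** *There is a sequence $c\in\mathcal K$ whose single-job costs (6) satisfy*

$$c_n=n+\lambda(V_n-V_1),\qquad n\ge1.\tag{9}$$

*The minimum of $\langle N\rangle$ over all protocols is $N_{\rm opt}=\lambda V_1$. It is attained by resetting as soon as the queue length $n$ and the age $x$ satisfy $W_n(x)=V_n$.*

The proof is in Appendix A. It also shows that any trial sequence in $\mathcal K$ brackets the optimum:

$$\inf_n\,(n-c_n+\lambda V_n)\le N_{\rm opt}\le\sup_n\,(n-c_n+\lambda V_n).\tag{10}$$

### 4.1 When does resetting shorten the queue?

Let $X_x$ be the residual time $S-x$ conditioned on $S>x$. Suppose that the queue without resetting is stable, $\rho_u=\lambda\langle S_u\rangle<1$.

**Result 2.** *Some protocol shortens the queue if and only if, at some age $x$ with $q(x)>0$,*

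$$\text{(i)}\ \ \langle X_x\rangle>\langle S_u\rangle\qquad\text{or}\qquad\text{(ii)}\ \ \lambda\big(\langle X_x^2\rangle-\langle S_u^2\rangle\big)>2(1-\rho_u)\big(\langle S_u\rangle-\langle X_x\rangle\big).\tag{11}$$

The proof is in Appendix B. Condition (i) is the familiar test for lowering the mean service time [14]. Condition (ii) allows a longer mean to be traded for smaller fluctuations.

The criterion of [6] for a beneficial Poissonian rate is equivalent to $\langle S^2\rangle/(2\langle S\rangle)>\langle S_u\rangle$. Its left side is the average of $\langle X_x\rangle$ with weight $q(x)/\langle S\rangle$, so it implies (i). The further condition imposed in [6] when $CV_{on}>1$ is unnecessary for adaptive protocols.

### 4.2 The optimal timers

We now make a regularity assumption.

**(H)** $S$ has a density, and its hazard rate $h=F'/q$ is continuously differentiable on $(0,\infty)$, with $h'<0$ on some interval $(x_0,\infty)$. The minimizer $\tau^*$ is unique and $x_0<\tau^*<\infty$. Moreover, $CV_*<1$.

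By Eq. (4), the last requirement is automatic when $CV_{on}\le1$.

**Result 3.** *Under (H), there are timers*

$$x_0\le\tau_1\le\tau_2\le\dots\le\tau^*,\qquad \tau_n\to\tau^*,\tag{12}$$

*such that the optimal protocol resets an attempt of age $x\ge x_0$ exactly when $x\ge\tau_n$, where $n$ is the current queue length. For large $n$ it never resets below age $x_0$.*

The proof is in Appendix C. For a decreasing hazard rate, $x_0=0$ and the timers describe the whole protocol. The server should thus be less patient when the queue is short. Early resets reduce fluctuations, whereas a long queue mainly needs throughput.

### 4.3 The gain in heavy traffic

Call a protocol *blind* if it treats every job by the same rule, independently of the queue and the arrivals. This includes Poissonian and sharp resetting, all renewal protocols, and all attempt-dependent schedules.

**Result 4.** *Under (H), as $\lambda\uparrow1/m$,*

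$$N_*-N_{\rm opt}\sim\frac{q(\tau^*)}{F(\tau^*)}\,\frac{(1-CV_*^2)^2}{4(1+CV_*^2)\,m^2\,|h'(\tau^*)|}\,\ln\frac1{1-\rho}.\tag{13}$$

*In contrast, all blind protocols satisfy $\langle N\rangle\ge N_*-C$, with $C$ independent of the protocol and the load.*

The proof is in Appendix D. Sharp resetting is therefore optimal to the leading order $1/(1-\rho)$. However, watching the queue saves an unbounded number of jobs over the best blind protocol.

## 5. Sharp versus Poissonian resetting

Let $\langle N_\tau\rangle$ and $\langle N_r\rangle$ be the mean queue lengths under a fixed timer $\tau$ and a Poissonian rate $r$. We compare the best timer with an arbitrary rate, using the queue length itself as the objective.

**Result 5.**

*(a) Let $CV_{on}\ge1$. For every service law, arrival rate and resetting rate $r$, there is a timer $\tau\in[0,\infty]$ with $\langle N_\tau\rangle\le\langle N_r\rangle$.*

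*(b) Let $CV_{on}<1$ and $\lambda u<1$. There is a service law, with all moments finite, for which $\langle N_r\rangle<\langle N_\tau\rangle<\infty$ for every $r\in(0,\infty)$ and every $\tau\in[0,\infty]$.*

The proof is in Appendix E. The advantage of sharp resetting seen in [6] is thus universal for exponential and more variable overheads. For every less variable overhead, including a constant one, it can be reversed.

## 6. Application

### 6.1 A shorter queue from slower service

Let $S_{on}=3/4$. Let $S=0$ with probability $2/3$, and otherwise let $S$ be exponential with unit mean. Then $\langle S_u\rangle=13/12$, $\langle S_u^2\rangle=83/48$ and $CV_u^2=80/169$.

At every age, $\langle X_x\rangle=1$ and $\langle X_x^2\rangle=2$. Condition (i) fails, and every reset lengthens the mean service time. Condition (ii) becomes $\rho_u/4>(1-\rho_u)/6$. Resetting therefore shortens this queue exactly when $\rho_u>2/5$, although optimizing the mean service time would prescribe no resetting at all.

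### 6.2 Log-normal service

Let $\ln S$ be normal with standard deviation $\alpha$, as in [6], and let $y$ be the standardized logarithm of the age. Then $d\ln h/dy=e(y)-\alpha$, where $e(y)$ is the mean residual life of the standard normal law. This function decreases strictly from $\infty$ to $0$. Hence $h$ rises from zero to a single maximum at an age $x_0$, and then decays to zero.

The derivative of $\langle S_\tau\rangle$ has the sign of $F-ha$, and $(F-ha)'=-h'a$. So $F-ha$ starts at zero, falls until $x_0$, and then rises to one. It follows that $\tau^*$ is unique and $x_0<\tau^*<\infty$. Results 3 and 4 apply for every $\alpha$ whenever $CV_{on}\le1$.

Since $h\to0$, we also have $\langle X_x\rangle\to\infty$. By Result 2, resetting shortens the queue for every $\alpha$ and every overhead. The criterion of [6] covers only $e^{\alpha^2}>2+2u/\langle S\rangle$.

## 7. Discussion and Summary

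We have reduced the optimal resetting of the M/G/1 queue with overhead to a fixed-point equation for a concave sequence. The same approach gives an exact criterion for resetting to help, monotone timers, and the gain over blind protocols in heavy traffic. We have also determined when sharp resetting dominates Poissonian resetting.

Results 1, 2 and 5(a) need only the assumptions of Sec. 2, whereas Results 3 and 4 need (H). Result 3 does not exclude resets before age $x_0$ when the queue is short; there the decision is given by Eq. (7). We have not determined the order of the timers when $CV_*>1$. The multi-server systems proposed in [6] also remain open.

## Appendix A. Existence and optimality of the protocol

**The fixed point.** Take $c\in\mathcal K$. For a fixed single-job protocol, the cost in Eq. (6) is concave in $n$. Its increments are at least $\langle S_\pi\rangle/\delta\ge m/\delta$. Both properties pass to the infimum $V_n$. Hence $c'_n=n+\lambda(V_n-V_1)$ is concave, with $c_1'=1$ and $\nabla c'_n\ge1+\rho/\delta=1/\delta$.

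Bounding $V_n$ by the cost of the timer $\tau^*$, and using Eq. (1), gives

$$d'_n\le N_*-\lambda V_1+\rho\sup_k d_k .\tag{A1}$$

The map $d\mapsto d'$ therefore preserves the subset of $\mathcal K$ on which $\sup d\le N_*/\delta$. This set is convex, and compact under pointwise convergence.

The map is continuous on it. Indeed, $d$ is uniformly bounded and $c_n\to\infty$, so pointwise convergence $c^{(j)}\to c$ implies $c_n^{(j)}/c_n\to1$ uniformly in $n$. Since Eq. (6) is monotone and homogeneous in $c$, we get $V_n^{(j)}\to V_n$. The Schauder–Tychonoff theorem now gives a solution of Eq. (9).

**Lower bound.** Given the history at the start of a service, any protocol acts on that job as a single-job protocol. Eq. (5) therefore gives the left inequality in Eq. (10).

**Attainment.** Consider the rule that resets when $W_n(x)=V_n$. We must check that it has finite mean busy periods and finite $\langle N\rangle$.

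For a job starting at level $n$, this rule satisfies

$$c_n\langle S_\pi\rangle+\frac1\delta\Big\langle\int_0^{S_\pi}A(t)\,dt\Big\rangle\le V_n\le mc_n+\text{const},$$

where the upper bound comes from the timer $\tau^*$. Since $\langle S_\pi\rangle\ge m$, the integral is bounded in $n$, and $\langle S_\pi\rangle\to m$. The number $A=A(S_\pi)$ of arrivals during the service thus has mean tending to $\rho<1$. Its second moment is bounded, because $\langle A(A-1)\rangle=2\lambda\langle\int_0^{S_\pi}A(t)\,dt\rangle$.

Next, suppose $F(x)=0$. A fresh job pays at least $c_nu$ during its first overhead, and it cannot finish before some attempt reaches age $x$. As $W_n(x)$ increases with $n$, we get $V_n\ge c_nu+W_n(x)$. So the rule never resets at such an age, and at every level a job can finish before the next arrival.

The chain of queue lengths at departures can therefore reach zero from every state. The function $n^2$ has drift at most $-\delta n$ for large $n$. By the Foster–Lyapunov criterion [15], the chain is positive recurrent with finite stationary mean. Busy periods have finite mean because $\langle S_\pi\rangle$ is bounded.

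Eq. (5) now gives the right inequality in Eq. (10). At the fixed point, $n-c_n+\lambda V_n=\lambda V_1$ for all $n$, which proves Result 1. Writing $\gamma=N_*-N_{\rm opt}$, Eq. (A1) also yields

$$0\le\delta\,d_n\le\gamma .\tag{A2}$$

## Appendix B. The criterion for a shorter queue

Use Eq. (5) with $c_n=(n-\rho_u)/(1-\rho_u)$. Running for a time $X$ without resetting, starting from level $n$, costs

$$\frac{(n-\rho_u)\langle X\rangle+\lambda\langle X^2\rangle/2}{1-\rho_u}.$$

For $X=S_u$, the conditional mean of the expression in Eq. (5) is the queue length without resetting, whatever $n$ is. A single reset at level $n$ and age $x$ lowers the cost exactly when

$$(n-\rho_u)\big(\langle X_x\rangle-\langle S_u\rangle\big)+\tfrac\lambda2\big(\langle X_x^2\rangle-\langle S_u^2\rangle\big)>0.\tag{B1}$$

This is affine in $n$. It holds for some $n\ge1$ if and only if its slope is positive or it holds at $n=1$. These are conditions (i) and (ii).

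Suppose Eq. (B1) holds at $(n,x)$. Reset only when the first attempt of a job reaches age $x$ with exactly $n$ jobs present. This happens with positive frequency. It preserves stability and the finiteness of $\langle N\rangle$, since it affects only finitely many levels and adds at most one reset per job. By Eq. (5), the queue is strictly shorter.

Conversely, suppose Eq. (B1) never holds. In a single-job protocol with at most $j$ resets, we can remove the resets one at a time, starting from the last, without raising the cost.

Now take any single-job protocol of finite cost, and suppress all its resets after the $j$th. This adds at most a constant times the mean of $c_N$ at the $j$th reset, counted as zero if that reset does not occur. The original protocol pays at least $u\,c_N$ after that reset, so this mean is bounded by the tail of a convergent integral and tends to zero. Not resetting therefore solves the single-job problem, and Eq. (5) shows that no protocol shortens the queue.

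## Appendix C. Monotonicity of the timers

Let $c$ solve Eq. (9), and put $D_n(x)=V_n-W_n(x)$. Continuing from age $x$ to a stopping age $\sigma$, and then resetting, costs $\langle\int_x^\sigma q\,c_N\,dt+q(\sigma)V_N\rangle/q(x)$. Here $N$ is the current queue length, which can only increase during the service. The process $qV_N$ has drift $q(\lambda\nabla V_N-hV_N)$, so

$$q(x)D_n(x)=\sup_\sigma\Big\langle\int_x^\sigma q(t)\Big[V_N\Big(h(t)-\frac1m\Big)-\varepsilon_N\Big]dt\Big\rangle,\tag{C1}$$

where $\varepsilon_n=c_n+\lambda\nabla V_n-V_n/m$. Substituting Eqs. (8) and (9), and Eq. (1) for $N_*$, gives

$$\varepsilon_n=\frac{\rho(1-CV_*^2)}{2\delta}+\nabla d_n+\frac{\gamma-\delta d_n}{\rho}.\tag{C2}$$

By (H), concavity and Eq. (A2), all three terms are non-negative and non-increasing in $n$. The critical hazard $\theta_n=1/m+\varepsilon_n/V_n$ therefore decreases to $1/m$. The bracket in Eq. (C1) equals $V_N(h-\theta_N)$.

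**Threshold form.** For $x\ge x_0$, the residual time $X_x$ increases stochastically with $x$, and hence so does the cost of any stopping rule. Thus $W_n$ is non-decreasing there, and the reset ages in $[x_0,\infty)$ form a half-line $[\tau_n,\infty)$.

**Convergence.** Stationarity of $a/F$ gives $h(\tau^*)=1/m$. Beyond $\tau^*$ the integrand in Eq. (C1) is negative at all levels, so $\tau_n\le\tau^*$. Wherever $h>\theta_n$, continuing briefly, until the next arrival at the latest, has positive value. Hence $h\le\theta_n$ on $(\tau_n,\infty)$. Since $\theta_n\to h(\tau^*)$, we get $\tau_n\to\tau^*$.

**Ordering.** On $(\tau_{n+1},\infty)$ we have $h\le\theta_{n+1}\le\theta_n$. Starting there at level $n$, the integrand is non-positive until the next arrival. After that arrival, the best remaining value is $D_{n+1}=0$. Thus $D_n=0$ there as well, and $\tau_n\le\tau_{n+1}$.

**Small ages.** For $x\le\tau^*$, define

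$$\chi(x)=\int_x^{\tau^*}q\Big(h-\frac1m\Big)dt=\frac{a(x)}m-F(x),$$

which is positive for $x<\tau^*$. As $V_N\ge V_n$ is non-decreasing along every path, integration by parts gives

$$\int_x^{\tau^*}qV_N\Big(h-\frac1m\Big)dt\ge V_n\,\chi(x).\tag{C3}$$

Taking $\sigma=\tau^*$ in Eq. (C1), we find $q(x)D_n(x)\ge V_n\chi(x)-\varepsilon_n\tau^*$. For large $n$ this is positive throughout $[0,x_0]$, which completes the proof of Result 3.

## Appendix D. Heavy traffic

A tilde denotes multiplication by $\delta$. We set $L=\ln(1/\delta)$, $q_*=q(\tau^*)$ and $m_2=\langle S_{\tau^*}^2\rangle$. Constants $C$ are independent of $n$ and of small $\delta$.

Let $V_n+\Delta_n$ be the single-job cost of the timer $\tau^*$. Evaluating this cost from Eq. (8), and using Eq. (9), gives

$$\sum_{j\ge0}\beta_j\nabla\tilde d_{n+j}+\delta(\gamma-\tilde d_n)=\lambda\tilde\Delta_n,\qquad \beta_j=\lambda\Big\langle\int_0^{S_{\tau^*}}\mathbf 1[A(t)>j]\,dt\Big\rangle .\tag{D1}$$

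All terms on the left are non-negative. The $\beta_j$ increase with $\lambda$, and $\sum_j\beta_j=\lambda^2m_2/2\to(1+CV_*^2)/2$.

**Step 1: uniform bounds.** An arrival can occur during the first overhead, so $V_n\ge mc_n+\nabla c_n/C$. Inserting this in $N_{\rm opt}=n-c_n+\lambda V_n$ gives

$$\lambda\nabla c_n/C\le N_{\rm opt}+\tilde d_n\le N_*\le1/\delta .$$

Thus $\nabla\tilde c_n$, $\nabla\tilde V_n$ and, by Eq. (C2), $\tilde\varepsilon_n$ are bounded. Eq. (9) also gives

$$\lambda\tilde V_n=\rho(n-1)+\tilde d_n+\delta N_{\rm opt}.\tag{D2}$$

**Step 2: the loss in one attempt.** Let $R_n$ be the excess cost of using $\tau^*$ for the first attempt and proceeding optimally afterwards. Telescoping over attempts,

$$\Delta_n=\sum_{j\ge0}q_*^{\,j}\langle R_{n+A_j}\rangle,$$

where $A_j$ counts the arrivals during $j$ failed attempts. By Eq. (C1) and Result 3,

$$R_n=\sup_{\sigma\le\tau^*}\Big\langle\int_\sigma^{\tau^*}q\Big[\varepsilon_N-V_N\Big(h-\frac1m\Big)\Big]dt\Big\rangle .$$

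For an upper bound, use $\varepsilon_N\le\varepsilon_n$ and Eq. (C3). For a lower bound, use the fixed age $\sigma=\tau^*-y\ge x_0$, the first term of Eq. (C2), and the concavity of $V$. With $Q(y)=\int_{\tau^*-y}^{\tau^*}q\,dt$, these give

$$\tfrac\rho2(1-CV_*^2)Q(y)-(\tilde V_n+C)\chi(\tau^*-y)\le\tilde R_n\le\max_{0\le y'\le\tau^*}\big[\tilde\varepsilon_nQ(y')-\tilde V_n\chi(\tau^*-y')\big].\tag{D3}$$

By (H), $\chi(\tau^*-y)\sim q_*|h'(\tau^*)|y^2/2$ as $y\to0$, and $\chi(\tau^*-y)\ge y^2/C$ on $[0,\tau^*]$. Hence $\tilde R_n\le C/n$ and $\tilde\Delta_n\le C/n$.

**Step 3: asymptotics of the loss.** Eq. (D1) now implies $\nabla\tilde d_n\le C/n$ and $\gamma-\tilde d_n\le C/(\delta n)$. Using the second bound at $n\approx1/\delta$ and the first below it, we obtain

$$0\le\gamma-\tilde d_n\le C\Big[1+\ln\frac1{\delta n}\Big],\qquad n\le1/\delta.\tag{D4}$$

In particular, $\gamma=O(L)$.

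Let $n\to\infty$ and $\delta\to0$, at arbitrary relative rates. Eqs. (C2) and (D2) give $\tilde\varepsilon_n\to(1-CV_*^2)/2$ and $\tilde V_n/n\to m$. The two sides of Eq. (D3) then agree asymptotically, with the optimal $y$ of order $1/n$. Dominated convergence in the sum for $\Delta_n$ yields

$$n\tilde\Delta_n\to K=\frac{q_*}{1-q_*}\,\frac{(1-CV_*^2)^2}{8m|h'(\tau^*)|}.$$

**Step 4: summation.** Sum Eq. (D1) over $n\le M=\lfloor1/(\delta L^2)\rfloor$. Since $M\delta\gamma\to0$,

$$\sum_j\beta_j\big(\tilde d_{M+1+j}-\tilde d_{1+j}\big)=\lambda KL\,[1+o(1)].$$

By Eq. (D4), $\tilde d_{M+1+j}=\gamma-O(\ln L)$ uniformly in $j$. Also $\tilde d_{1+j}\le C\min(j,L)$, so dominated convergence gives $\sum_j\beta_j\tilde d_{1+j}=o(L)$. Therefore $\gamma(1+CV_*^2)/2\sim KL/m$, which is Eq. (13).

**Blind protocols.** Let a stable blind protocol have service moments $m'\ge m$ and $m_2'$. If $m_2'\ge m_2$, Eq. (1) gives $\langle N\rangle\ge N_*$. Otherwise, compare its single-job cost with $V_n$:

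$$\tilde c_nm'+\tfrac12\lambda m_2'\nabla\tilde c_n\ \ge\ \tilde V_n\ \ge\ \tilde c_nm+\tfrac12\lambda m_2-\tilde\Delta_n .$$

Since $\tilde c_n\le Cn$ and $\nabla\tilde c_n\le1+C/n$, this gives $m_2-m_2'\le Cn(m'-m)+C/n$. On the other hand, Eq. (1) implies

$$\langle N\rangle-N_*\ge\frac{m'-m}{C\delta^2}-\frac{C(m_2-m_2')}{\delta}.$$

Take $n=\lceil\eta/\delta\rceil$ with $\eta$ small and fixed. The terms in $m'-m$ then have a non-negative sum, and the remainder is bounded. This completes the proof of Result 4.

## Appendix E. Comparison of sharp and Poissonian resetting

Fix a target queue length $\nu>0$, and set $\kappa=(1+\nu)/\lambda$ and $m_0=\nu/[\lambda(1+\nu)]$. By Eqs. (1) and (2), for a stable renewal protocol, $\langle N_R\rangle-\nu$ has the sign of

$$\Gamma_R=\tfrac12\bar b-\bar a(u+\bar\mu)+\kappa(\bar a-m_0p).$$

Write $\Gamma(\tau)$ for this expression at a fixed timer, and let $Z(\tau)=\omega+\int_0^\tau(a-m_0F)\,dt$. Eq. (3) and the definition of $\bar\mu$ give

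$$\Gamma=(\kappa+z)Z'-Z,\qquad \Gamma_R=\big\langle\Gamma(R)+[\mu(R)-\bar\mu]\,Z'(R)\big\rangle .\tag{E1}$$

With $\Phi(\tau)=\exp\int_0^\tau dt/[\kappa+z(t)]$, the first equation is solved by

$$Z'(s)=\frac{\Gamma(s)}{\kappa+z(s)}+\Phi'(s)\Big[\omega+\int_0^s\frac{\Gamma\,dt}{(\kappa+z)\Phi}\Big].\tag{E2}$$

### E.1 Case I: $CV_{on}\ge1$

Here $\omega\le0$. We may assume that $\nu=\langle N_r\rangle$ is finite, so that $\Gamma_R=0$ for exponential $R$. Suppose that $\langle N_\tau\rangle>\nu$ for all $\tau$. We show that $\Gamma_R>0$, a contradiction.

The successful attempt is part of the service, so $u+\bar\mu\le\langle S_r\rangle<1/\lambda$. Eq. (1) also gives

$$\kappa-\bar\mu\ge\frac1\lambda+\frac{\lambda\langle S_r^2\rangle}2\ge\sqrt{2\langle S_r^2\rangle}.\tag{E3}$$

Let $t_1=\inf\{\tau:u+\mu(\tau)\ge1/\lambda\}\in(0,\infty]$. We split the average in Eq. (E1) at $t_1$.

**Timers beyond $t_1$.** Put $v=u+\mu(\tau)\ge1/\lambda$. We have $b\ge Fv^2$, $a\ge Fv$ and $\kappa-u-\bar\mu\ge\nu/\lambda$. Therefore

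$$\Gamma+(\mu-\bar\mu)Z'=\frac b2+(\kappa-u-\bar\mu)(a-m_0F)-m_0Fv\ \ge\ F\Big[\frac{v^2}2+\frac\nu\lambda(v-m_0)-m_0v\Big].$$

The last bracket increases for $v\ge1/\lambda$ and equals $1/(2\lambda^2)$ at $v=1/\lambda$. These timers contribute non-negatively.

**Timers below $t_1$.** Here $\Gamma>0$. For stable timers this is our supposition. For unstable ones, $a\ge F/\lambda$, so $\Gamma\ge b/2+a\nu/\lambda-\nu F/\lambda^2>0$.

By Eq. (E2), these timers contribute

$$\omega\int_0^{t_1}re^{-rs}[\mu(s)-\bar\mu]\Phi'(s)\,ds+\int_0^{t_1}re^{-rt}\,\Gamma(t)B(t)\,dt,\tag{E4}$$

where

$$B(t)=1+\frac1{\kappa+z(t)}\Big\{\mu(t)-\bar\mu+\int_t^{t_1}e^{-r(s-t)}[\mu(s)-\bar\mu]\frac{\Phi'(s)}{\Phi(t)}\,ds\Big\}.$$

*The first term of Eq. (E4) is non-negative.* Where $F>0$, the ratio $\Phi'/F=\Phi/(\kappa F+\int_0^sF\,dt)$ is non-increasing, because the logarithm of its denominator grows at least as fast as $\ln\Phi$. This also shows that $\Phi$ grows at most linearly, which justifies the exchange of integrals above.

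The function $\mu-\bar\mu$ is non-decreasing, has zero integral against $re^{-rs}F(s)$, and is positive beyond $t_1$. Its integral up to $t_1$ against this weight times a non-negative, non-increasing function is therefore non-positive. The region where $F=0$ also contributes non-positively. Since $\omega\le0$, the claim follows.

*The second term is positive.* It suffices to show that $B>0$. For $s\ge t$ with $\mu(s)\le\bar\mu$, the monotonicity of $\mu$ gives

$$\frac{\Phi(s)}{\Phi(t)}\le\frac{\kappa+s-\mu(s)}{\kappa+t-\mu(s)},\qquad\text{so that}\qquad\frac{\Phi'(s)}{\Phi(t)}\le\frac1{\kappa-\bar\mu}.$$

Let $\hat S$ be the service time of the successful attempt. Its law is proportional to $e^{-rs}dF(s)$, and its mean is $\bar\mu$. A decreasing tilt lowers conditional means, so $\mu(s)\ge\langle\hat S\,\mathbf 1[\hat S\le s]\rangle$. Hence

$$\int_0^\infty[\bar\mu-\mu(s)]_+\,ds\le\int_0^\infty\langle\hat S\,\mathbf 1[\hat S>s]\rangle\,ds=\langle\hat S^2\rangle\le\langle S_r^2\rangle .$$

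Combining these bounds with Eq. (E3),

$$B\ge1-\frac1\kappa\Big[\bar\mu+\frac{\langle S_r^2\rangle}{\kappa-\bar\mu}\Big]=\frac{(\kappa-\bar\mu)^2-\langle S_r^2\rangle}{\kappa(\kappa-\bar\mu)}>0 .$$

Thus $\Gamma_R>0$, which proves Result 5(a).

### E.2 Case II: $CV_{on}<1$

Here $\omega>0$. We construct a law for which all fixed timers perform equally well.

Choose $F(0)=p_0\in(\lambda u,1)$. The timer $\tau=0$ is then stable, and we take $\nu$ to be its mean queue length, so that $\Gamma(0)=0$. For $\tau>0$, define $F$ by

$$\frac{F'}{1-F}=\frac{\kappa+z}{\kappa m_0+z\,a/F}.\tag{E5}$$

Together with $a'=1-F$ and $(zF)'=F$, this is a smooth system of ordinary differential equations. The right side of Eq. (E5) is positive and at most $\max(1/m_0,1/u)$. The solution therefore exists for all $\tau$, with $F<1$.

Differentiating the first relation in Eq. (E1) gives

$$\Gamma'=(\kappa+z)(1-F)-(\kappa m_0+z\,a/F)F'=0 .$$

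So $\Gamma\equiv0$, and Eq. (E2) gives $Z'=\omega\Phi'>0$. This means that $a/F>m_0$. Eq. (E5) then shows that the hazard rate exceeds $F/a$, so $\langle S_\tau\rangle=a/F$ is strictly decreasing.

All timers are therefore stable. The hazard rate is at least $p_0/u$, so $F$ is a proper law with an exponential tail. Since $\Gamma\equiv0$, we have $\langle N_\tau\rangle=\nu$ for all $\tau\in[0,\infty]$.

Finally, let $R$ be exponential with any rate. This protocol is stable, because $\langle S_R\rangle$ is a weighted average of the $\langle S_\tau\rangle$. By Eq. (E1), $\Gamma_R/p$ is the covariance of $\mu(\tau)$ and $\langle S_\tau\rangle$ under the density $re^{-r\tau}F(\tau)/p$. The first function is strictly increasing and the second strictly decreasing. Hence $\Gamma_R<0$ and $\langle N_r\rangle<\nu$, which proves Result 5(b).
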